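\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\defini}{\textbf}

\title{Directed Diffusion-Limited Aggregation:\\ limit shape at large capacity and confinement to a cone}
\author{Claude}
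\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Martineau conjectured that Directed Diffusion-Limited Aggregation has a deterministic convex limit shape, bounded by two segments and a concave arc. We allow each site to hold $N$ particles, his model being the planar case with $N=1$. In every dimension, we prove that the rescaled cluster eventually stays within distance $\eps(N)$ of an explicit convex set, where $\eps(N)\to0$ as $N\to\infty$. In the plane, this set has the conjectured form. We also compute the limiting opening angle and density of the cluster. For Martineau's model itself, we prove that the infinite cluster is confined to a cone strictly narrower than the quadrant.
\end{abstract}

\section*{Introduction}

In Diffusion-Limited Aggregation (DLA), random walkers arrive one by one from infinity and freeze on contact with the cluster formed by their predecessors \cite{WS}. The large-scale geometry of this cluster is still mostly unknown. Kesten \cite{Kes} bounded its radius from above, and Dembo and Junge \cite{DJ} recently proved that its boundary grows linearly with the number of particles. Whether its density tends to zero is open.

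Martineau \cite{Mar} studied the planar variant in which the walkers fall, each step going down and to the left or down and to the right. This Directed DLA (DDLA) inherits two difficulties from DLA. It is \emph{not local}, because a particle can intercept walkers bound for sites far below it. It is \emph{not monotone}, because an extra particle can prevent others from being added. The subadditivity arguments behind most shape theorems are therefore unavailable.

In simulations, however, the cluster fills a fan. Martineau conjectured that the cluster at time $t$, divided by $t$, converges to a convex set bounded by two segments and a concave graph, and he expected the segments to lie strictly inside the quadrant \cite[Section 1.4]{Mar}. He also asked which cones contain the infinite cluster up to finitely many points \cite[Question 5.5]{Mar}. He showed that the height grows linearly, that the width is at least of order $\sqrt t$, and that each line parallel to an axis carries finitely many particles.

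In this paper, each site can hold $N$ particles, and the rule is otherwise unchanged. We prove two theorems.
\begin{itemize}
\item \emph{The conjectured picture holds up to an error that vanishes as $N\to\infty$} (Theorem~\ref{thm:shape}). Time tends to infinity first, with $N$ fixed. The result holds in every dimension and the shape is explicit. In the plane it is
\[
D=\{(a,b)\in\R_+^2:\ a\log a+b\log b\le a+b,\quad a+b\ge\lambda_*|a-b|\},
\]
where $\lambda_*=1.1996\ldots$ solves $\lambda\tanh\lambda=1$. Its half-angle is about $39.8^\circ$. Along the ray through a point $(a,b)$ of its upper arc, the sites are filled on average to a fraction $\log(ab)/(a+b)$ of their capacity.
\item \emph{For $N=1$, the planar cluster stays in a cone of half-angle less than $45^\circ$}, up to finitely many points (Theorem~\ref{thm:cone}).
\end{itemize}
We do not prove that the rescaled cluster converges for a fixed $N$. In particular, the shape conjecture for $N=1$ remains open.

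A shape theorem is known for ballistic deposition, where particles fall straight down and the dynamics is monotone \cite{Sep}. Physicists have studied DDLA on trees \cite{BS}, fans grown by ballistic particles \cite{LA}, and mean-field equations for DLA \cite{BNW}. The rigorous result closest to Theorem~\ref{thm:shape} is due to Maillard and Penington \cite{MP}. They show that a branching random walk with weak competition, given by an exponentially decaying kernel, has nearly the shape of the free branching random walk, which was found by Biggins \cite{Big78}. Our statement is modelled on theirs. In DDLA, the interaction has infinite range and is not summable, and it removes a macroscopic part of the free shape however large $N$ is.

\medskip
Section~\ref{sec:model} defines the model and states the results. Section~\ref{sec:brw} compares the upper part of the cluster with a branching random walk. Section~\ref{sec:shade} shows that the flux of walkers is exponentially small under the cluster, and Section~\ref{sec:shape} deduces Theorem~\ref{thm:shape}. Section~\ref{sec:one} proves Theorem~\ref{thm:cone} and can be read right after Section~\ref{sec:model}.

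\begin{notation}
Events indexed by $t$ are \defini{exponentially unlikely} if their probability is at most $c^{-1}e^{-ct}$ for some $c>0$. The constant may depend on $N$ and on the other fixed parameters, but not on $t$ or on a site.
\end{notation}

\section{Presentation of the model and of the results}
\label{sec:model}

\subsection{Some notation}

Fix $d\ge2$ and $N\ge1$. We write $\N=\{0,1,\dots\}$, $(e_1,\dots,e_d)$ for the canonical basis and $|\cdot|$ for the Euclidean norm. The direction $\one=(1,\dots,1)$ is called \defini{vertical}. The \defini{height} and the \defini{horizontal projection} of $x\in\R^d$ are
\[
h(x)=x_1+\dots+x_d\qquad\text{and}\qquad \pi(x)=x-\frac{h(x)}{d}\one .
\]
The height of a finite set is the largest height of its points. The \defini{children} of a site $x\in\Z^d$ are the sites $x+e_i$, and its \defini{parents} are the sites $x-e_i$. An \defini{upward walk} $(W_n)_{n\ge0}$ moves at each step to a uniformly chosen child.

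Every site has $N$ slots. A \defini{configuration} is a finitely supported function $\eta:\Z^d\to\{0,\dots,N\}$, which counts the particles at each site. A site is \defini{occupied} if $\eta>0$ there, and \defini{empty} otherwise. The \defini{exposure} of a site $y$ is
\[
u(y)=\E\Big[\prod_{n\ge0}\Big(1-\frac{\eta(W_n)}{N}\Big)\Big],
\]
where $W$ is an upward walk started at $y$.

\subsection{Definition of the dynamics}

A falling particle moves from a site to a uniformly chosen parent, and picks a uniform slot in each site that it enters. When this slot is already taken, the particle returns to its previous slot and stays there for good. Suppose that particles cross each site of a high level at rate $dN$. Reversing their paths shows that a particle is added at $z$ at rate
\begin{equation}\label{eq:rate}
r(z)=u(z)\sum_{i=1}^d\eta(z-e_i).
\end{equation}
\defini{DDLA with capacity $N$} is the Markov process $(\eta_t)_{t\ge0}$ with these rates. Unless otherwise stated, it starts from one particle at the origin. We write $u_t$ and $r_t$ for the exposure and the rates at time $t$. The \defini{cluster} $C_t$ is the set of occupied sites, and $C_\infty=\bigcup_tC_t$. For $d=2$ and $N=1$, this is the continuous-time process of \cite[Section 1.3]{Mar}.

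We construct the process by thinning a \defini{branching random walk} $Z$. In $Z$, individuals neither move nor die, and an individual at $x$ gives birth at $x+e_i$ at rate 1, for each $i$. Every birth carries an independent uniform \defini{mark} in $[0,1]$. The initial individuals are the initial particles. A birth at site $z$ and time $t$ is \defini{accepted}, and the newborn becomes a particle, if its mother is a particle and its mark is at most $u_{t-}(z)$. The particles then evolve with the rates \eqref{eq:rate}, and $\eta_t\le Z_t$, where $Z_t(x)$ counts the individuals at $x$. This construction can be restarted from the current particles at any stopping time.

\subsection{The limit shape}

For $x\in\R_+^d\setminus\{0\}$, set
\[
\tau(x)=\frac1e\prod_{i=1}^d x_i^{\,x_i/h(x)},
\]
with $0^0=1$, and set $\tau(0)=0$. This function is continuous and homogeneous of degree 1, and $e\tau\le h\le de\tau$. Let
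\[
\B=\{\tau\le1\},\qquad \K=\{x\in\R_+^d:\ \tau(x)\le(x_1\cdots x_d)^{1/d}\},\qquad D=\B\cap\K .
\]
We write $\partial=\partial_1+\dots+\partial_d$ for the vertical derivative. On $(0,\infty)^d$, define
\begin{equation}\label{eq:rho}
\varrho=\partial\tau=\frac{\tau}{h}\sum_{i=1}^d\log\frac{x_i}{\tau}.
\end{equation}

\begin{theorem}\label{thm:shape}
Let $d\ge2$, let $\eps>0$ and let $F:\R^d\to\R$ be continuous. There is $N_0$ such that, for every $N\ge N_0$, the following statements hold almost surely.
\begin{enumerate}
\item[(i)] For all large $t$, the Hausdorff distance between $C_t/t$ and $D$ is at most $\eps$.
\item[(ii)] All but finitely many $x\in C_\infty$ lie within distance $\eps|x|$ of the cone $\K$.
\item[(iii)] For all large $t$,
\[
\Big|\frac1{Nt^d}\sum_{x}F(x/t)\,\eta_t(x)-\int_DF\varrho\,\Big|\le\eps .
\]
\end{enumerate}
\end{theorem}

In the plane, let $\mathcal C_\beta=\{(a,b):a+b\ge\beta|a-b|\}$. The quadrant is $\mathcal C_1$. If $(a,b)=(se^{-\lambda},se^{\lambda})$, then $\log(s/\tau)=1-\lambda\tanh\lambda$ and $(b-a)/(a+b)=\tanh\lambda$. Hence $\K=\mathcal C_{\lambda_*}$, and $D$ is the set described in the introduction.

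\begin{theorem}\label{thm:cone}
Let $d=2$ and $N=1$. There is $\delta_0>0$ such that, for all $(a,b)\in\N^2$,
\[
\P[(a,b)\in C_\infty]\le\binom{a+b}{a}(1-\delta_0)^{\max(a,b)} .
\]
Consequently, there is $\beta>1$ such that $C_\infty\setminus\mathcal C_\beta$ is almost surely finite.
\end{theorem}

\begin{remark}
In the plane, let $\beta_c(N)$ be the supremum of the $\beta$ for which $C_\infty\setminus\mathcal C_\beta$ is almost surely finite. Martineau's question asks for $\beta_c(1)$. The two theorems give
\[
\beta_c(1)>1\qquad\text{and}\qquad\lim_{N\to\infty}\beta_c(N)=\lambda_* .
\]
\end{remark}

The following fact gathers the geometry that we need. For $x\in\R^d$, let
\[
\tau^*(x)=\min\{\tau(x+s\one):\ s\ge0,\ x+s\one\in\R_+^d\}.
\]

\begin{fact}\label{fact:geom}
\begin{enumerate}
\item[(a)] The function $\tau$ is convex, and $\K$ is a closed convex cone containing $\one$ in its interior. The set $D$ is convex and compact, and its points with $\varrho>0$ are dense in it.
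\item[(b)] The minimum defining $\tau^*(x)$ is attained at a point of $\K$. The function $\tau^*$ is convex and homogeneous. We have $\tau^*=\tau$ on $\K$, $\tau^*<\tau$ on $\R_+^d\setminus\K$, and $\partial\tau^*=0$ outside $\K$.
\end{enumerate}
\end{fact}

\begin{proof}
The function $\psi(x)=\sum_ix_i(1-\log x_i)=-h(x)\log\tau(x)$ is strictly concave, and $\B=\{\psi\ge0\}$. So $\B$ is convex, and so is $\tau$ by homogeneity. Therefore $G(x)=(x_1\cdots x_d)^{1/d}-\tau(x)$ is concave and homogeneous, and $\K=\{G\ge0\}$. Since $G(\one)=1-1/e$, we have
\[
G(x+s\one)\ge G(x)+(1-1/e)s\qquad(x\in\R_+^d,\ s\ge0).
\]
By \eqref{eq:rho}, $\varrho$ has the sign of $G$. This gives (a), since $x\in D$ is the limit of $(x+s\one)/(1+s)$ as $s\downarrow0$. It also shows that every vertical line meets $\K$ in a half-line, and that $\tau$ strictly decreases along the line below this half-line and increases on it. Finally, partial minimization preserves convexity. This gives (b).
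\end{proof}

\subsection{Some heuristics}

When $N$ is large, the highest particles fill a negligible fraction of the slots and hardly shade each other. They should behave like $Z$, which reaches a distant site $x$ around time $\tau(x)$.

A site stops receiving walkers soon after the cluster has passed over it, which happens around time $\tau^*(x)$. Outside $\K$ this is earlier than $\tau(x)$, so the site is shaded before any lineage can reach it. Inside $\K$, the walkers arrive at a constant rate and are deposited on an interface moving up at speed proportional to $1/\partial\tau$. This accounts for the density $\varrho$.

The first difficulty is that a given lineage may be shaded in a way that we do not control. We get around it by showing that shading requires a crowded site, and that a crowded site advances the cluster faster than the lost lineage would have. The second difficulty is that a walker crosses a single branch with probability close to 1. We must therefore show that it meets the cluster a linear number of times.

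\section{Comparison with the branching random walk}
\label{sec:brw}

For $x\in\N^d$, we have $\E Z_t(x)=\prod_it^{x_i}/x_i!$, as both sides solve the same linear differential system. The inequality $k!\ge(k/e)^k$ then gives, for $x\ne0$,
\begin{equation}\label{eq:first}
\P[x\in C_t]\le\big(t/\tau(x)\big)^{h(x)}.
\end{equation}
Summing over $x$ and using $e\tau\le h\le de\tau$, we obtain the following.

\begin{fact}\label{fact:outer}
For every $N$ and every $\eps>0$, the events $\{C_t\not\subset(1+\eps)t\B\}$ and $\{h(C_t)>3dt\}$ are exponentially unlikely. Moreover, $\E|C_t|=O(t^d)$.
\end{fact}

For the lower bound, we follow the maximum of a suitable function over the cluster.

\begin{definition}
Let $\kappa\ge1$ be an integer. A function $\phi:\Z^d\to\R$ is \defini{$\kappa$-admissible} if $\phi=h+g\circ\pi$ for a $\kappa$-Lipschitz function $g$, and if every site $x$ has a child $y$ with $\phi(y)\ge\phi(x)+1$. Given such a function, we write $\Psi_t=\max_{C_t}\phi$.
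\end{definition}

The process $\Psi_t$ is non-decreasing. A linear form $\ell$ with $\ell(\one)=d$ is $\kappa$-admissible for $\kappa$ large enough.

\begin{lemma}\label{lem:walk}
Fix $\kappa$. Let $\phi$ be $\kappa$-admissible and let $W$ be an upward walk.
\begin{enumerate}
\item[(a)] For every $\zeta>0$, there is an integer $n_0=n_0(\kappa,\zeta)$ such that, with probability at least $1-\zeta$, we have $\phi(W_n)\ge\phi(W_0)+(n-n_0)/2$ for all $n$.
\item[(b)] There is $c_0=c_0(\kappa)>0$ such that, with probability at least $c_0$, we have $\phi(W_n)\ge\phi(W_0)+n/2$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the law of large numbers, we can choose $n_0$ so that, with probability at least $1-\zeta$, we have $\kappa|\pi(W_n-W_0)|\le(n+n_0)/2$ for all $n$. This proves (a). For (b), take $\zeta=1/2$. Require each of the first $n_0$ steps to raise $\phi$ by at least 1, then apply (a). This gives $c_0=d^{-n_0}/2$.
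\end{proof}

A site holding a positive fraction of its capacity makes $\Psi$ advance very fast, whatever the rest of the configuration.

\begin{lemma}\label{lem:crowd}
Fix integers $\kappa,K\ge1$ and reals $\delta,\eps>0$. For $N$ large enough, the following holds for every $\kappa$-admissible $\phi$ and every initial configuration. If $\eta_0(x)\ge\delta N$, then
\[
\P[\Psi_1\ge\phi(x)+K]\ge1-\eps .
\]
\end{lemma}

\begin{proof}
Set $p=c_04^{-K}$ and $\theta_k=\min(\delta,\frac12)\,(p/2K)^k$. Let $E_k$ be the event that, at time $k/K$, either $\Psi\ge\phi(x)+K$ or some site with $\phi\ge\phi(x)+k$ holds at least $\theta_kN$ particles. The event $E_0$ holds, and $E_K$ implies $\Psi_1\ge\phi(x)+K$. It is thus enough to show that $\P[E_k\setminus E_{k+1}]\to0$ as $N\to\infty$, uniformly in $\phi$ and $\eta_0$.

The first alternative persists in time, so suppose that $E_k$ holds because of a site $x_k$. Let $y$ be a child of $x_k$ with $\phi(y)\ge\phi(x_k)+1$. Consider the births at $y$ during $(k/K,(k+1)/K]$ that have mark at most $p$ and whose mother is one of the particles present at $x_k$ at time $k/K$. Their number is a Poisson variable of mean at least $2\theta_{k+1}N$. With probability tending to 1, it is at least $\theta_{k+1}N$.

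Suppose that this is the case and that $E_{k+1}$ fails. Throughout the time interval, the sites with $\phi\ge\phi(y)$ are then at most half full, and those with $\phi\ge\phi(y)+K$ are empty. By Lemma~\ref{lem:walk}(b), $u(y)\ge c_02^{-2K}=p$ throughout the interval. All the births under consideration are thus accepted, and $y$ shows that $E_{k+1}$ holds. This is a contradiction.
\end{proof}

The next proposition is our substitute for monotonicity.

\begin{proposition}\label{prop:compare}
Fix $\kappa$, $T>0$ and $\eps>0$. For $N$ large enough, the following holds for every $\kappa$-admissible $\phi$, every initial configuration and each of its particles. If $Z'$ is the part of $Z$ issued from this particle, then
\[
\P\big[\Psi_{T+1}\ge\max\{\phi(z):Z'_T(z)>0\}\big]\ge1-\eps .
\]
\end{proposition}

\begin{proof}
Let $a$ be the value of $\phi$ at the chosen particle. Choose an integer $k\ge1$ and $\zeta>0$ so that the following event $E$ has probability at least $1-\eps/2$: there are at most $k$ births in $Z'$ by time $T$, and all their marks are at most $1-\zeta$. On $E$, every individual of $Z'_T$ satisfies $|\phi-a|\le M$, where $M=(\kappa+1)k$.

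Set $n_0=n_0(\kappa,\zeta/2)$, $n_1=4M+n_0$ and $\delta=\zeta/(2n_1)$. Let $\sigma$ be the first time at which some site with $\phi\ge a-M-n_0$ holds at least $\delta N$ particles.

Consider a time $s<\sigma$ such that $\Psi_s<a+M$, and a site $z$ with $\phi(z)\ge a-M$. On the event of Lemma~\ref{lem:walk}(a), a walk from $z$ visits only sites with fewer than $\delta N$ particles, and $W_n$ is empty for $n\ge n_1$. Hence
\[
u_s(z)\ge1-\zeta/2-n_1\delta=1-\zeta .
\]
On $E\cap\{\sigma>T\}$, it follows that either $\Psi_T\ge a+M$ or all the births of $Z'$ by time $T$ are accepted. In both cases the desired inequality holds.

On $\{\sigma\le T\}$, apply Lemma~\ref{lem:crowd} at time $\sigma$ with $K=2M+n_0$. For $N$ large enough, it gives $\Psi_{T+1}\ge a+M$ with conditional probability at least $1-\eps/2$. On $E$, this again implies the desired inequality.
\end{proof}

We use the following classical result.

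\begin{theorem}[Hammersley \cite{Ham}, Kingman \cite{Kin}, Biggins \cite{Big76}]\label{thm:hkb}
Consider a supercritical discrete-time branching random walk on $\R$, started from one individual at $0$, that never dies out. Assume that $\Lambda(q)=\log\E\sum e^{qX}$ is finite for all $q\ge0$, where the sum is over the positions $X$ in the first generation. Then the largest position in generation $n$, divided by $n$, converges almost surely to $\inf_{q>0}\Lambda(q)/q$.
\end{theorem}

\begin{proposition}\label{prop:inner}
Let $\eps>0$. For $N$ large enough, it is exponentially unlikely that some point of $tD$ is at distance more than $\eps t$ from $C_t$.
\end{proposition}

\begin{proof}
Fix $\xi$ with $\tau(\xi)=1$ and $\varrho(\xi)>0$. The linear form $\ell(x)=d\langle\nabla\tau(\xi),x\rangle/\varrho(\xi)$ satisfies $\ell(\one)=d$, so it is admissible. By convexity of $\tau$, it is maximal on $\B$ at $\xi$, and $\ell(\xi)>0$. By strict concavity of $\psi$, the point $\xi$ is the only maximizer.

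Apply Theorem~\ref{thm:hkb} to the values of $\ell$ on $Z$ at integer times. Here $\Lambda(q)=\sum_ie^{q\ell(e_i)}$. The inequality $ys\le e^s-y(1-\log y)$, valid for $y\ge0$, gives $q\ell(\xi)\le\Lambda(q)-\psi(\xi)=\Lambda(q)$. So the speed in that theorem is at least $\ell(\xi)$.

Fix a small $\zeta>0$. Choose an integer $T$ such that, with probability at least $1-\zeta$, some individual of $Z_T$ satisfies $\ell\ge(1-\zeta)\ell(\xi)(T+1)$. At each multiple of $T+1$, apply Proposition~\ref{prop:compare} with $\phi=\ell$ to a particle maximizing $\ell$. For $N$ large enough, each interval of length $T+1$ raises $\Psi$ by at least $(1-\zeta)\ell(\xi)(T+1)$, with conditional probability at least $1-2\zeta$. By Chernoff's bound, $\{\Psi_t<(1-5\zeta)\ell(\xi)t\}$ is exponentially unlikely. By Fact~\ref{fact:outer}, outside an exponentially unlikely event, $C_t/t$ therefore meets
\[
\{x\in(1+\zeta)\B:\ \ell(x)\ge(1-5\zeta)\ell(\xi)\}.
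\]
These compact sets decrease to $\{\xi\}$ as $\zeta\downarrow0$. We choose $\zeta$ so that this one lies within distance $\eps/2$ of $\xi$.

By Fact~\ref{fact:geom}(a), there are finitely many points $s_j\xi_j$, with $s_j\in(0,1]$ and $\xi_j$ as above, that are $\eps/2$-dense in $D$. It remains to apply the above to $\xi_j$ at time $s_jt$, for each $j$.
\end{proof}

\section{Shading}
\label{sec:shade}

In this section, we fix $\delta\in(0,1/2)$ and set
\[
\kappa=\lceil100d^2/\delta\rceil,\qquad \phi(v)=h(v)-\kappa\big(|\pi(v)|-d-1\big)_+,\qquad Q=\{v\in\N^d:\phi(v)\ge0\}.
\]
The term subtracted from $h(v)$ is called the \defini{penalty}. The set $Q$ is a narrow vertical cone, slightly widened at its base.

The \defini{greedy step} from $v$ goes to $v+e_i$, where $v_i$ is a smallest coordinate of $v$. Write $p=\pi(v)$. The vector $p-p_i\one$ has non-negative coordinates with sum $-dp_i$, and it projects onto $p$. Hence $p_i\le-|p|/d$. If $|p|\ge d$, we get
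\[
|\pi(v+e_i)|^2\le|p|^2-\frac{2|p|}d+1\le\Big(|p|-\frac1{2d}\Big)^2 .
\]
If $|p|<d$, then $|\pi(v+e_i)|\le d+1$. So \emph{after a greedy step, the penalty either is zero or has decreased by at least $\kappa/(2d)$}. In particular, $\phi$ and its translates are $\kappa$-admissible.

\begin{definition}
A site $y$ is \defini{covered} if $y+Q$ contains an occupied site.
\end{definition}

A covered site remains covered. By Lemma~\ref{lem:walk}(b), an uncovered site has exposure at least $c_0$. Conversely, a site that has been covered for a long time has very small exposure.

\begin{proposition}\label{prop:shade}
For $N$ large enough, there is $c>0$ such that, for all $t\ge0$ and all $y\in\Z^d$ with $h(y)\ge0$,
\[
\E\big[u_t(y)\,;\ y\text{ is covered at time }(1-\delta)t\big]\le c^{-1}e^{-ct}.
\]
\end{proposition}

\begin{proof}
We fix a walk from $y$ and watch the place where it leaves the covered region. If no particle is close to this place, it moves up very fast, and this cannot last long. If a particle is close to it, the walk is intercepted at a positive rate.

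\subsubsection*{Step 1: Following the walk}

Let $s_0=(1-\delta)t$. We work on the event $\mathcal E$ that $y$ is covered at time $s_0$. Let $W$ be an upward walk from $y$, independent of the cluster. For $s\ge s_0$, set
\[
J_s=\min\{n:\ W_n\text{ has a child that is uncovered at time }s\},\qquad Y_s=W_{J_s}.
\]
The process $J_s$ is finite and non-decreasing. The site $Y_s$ is covered at time $s$: either it is $y$, or it is a child of $W_{J_s-1}$. Consequently,
\begin{equation}\label{eq:J}
J_s\le h(Y_s)\le h(C_s).
\end{equation}

Let $\G_s$ be generated by the history of the cluster up to time $s$ and by $W_0,\dots,W_{J_s}$. One may draw each step of $W$ only when it is needed to determine $J$. Thus $(\G_s)$ is a filtration and, at each of its stopping times, the remaining steps of $W$ form a fresh walk, independent of the future of the cluster.

Let $T$ be a large multiple of $8d$, depending only on $d$ and $\kappa$, and let $m=\kappa T/(4d)$. A time $s$ is \defini{near} if some occupied site $x\in Y_s+\N^d$ satisfies $h(x-Y_s)\le m$, and \defini{far} otherwise. Let $A_s$ be the Lebesgue measure of the near times in $[s_0,s]$.

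\subsubsection*{Step 2: There are many near times}

We claim that $T$ can be chosen so that, for $N$ large enough and every far stopping time $\sigma$,
\begin{equation}\label{eq:far}
\P\big[J_{\sigma+T+1}\ge J_\sigma+m/2\ \big|\ \G_\sigma\big]\ge0.8 .
\end{equation}

Write $Y=Y_\sigma$. There is an occupied site $x\in Y+Q$, and $h(x-Y)>m$ because $\sigma$ is far. In the branching random walk issued from a particle at $x$, follow the lineage that always takes the greedy step relative to $Y$. Its steps occur at rate 1, so for $T$ large it makes at least $T/2$ of them in time $T$ with probability at least $0.95$. By then the penalty either is zero or has decreased by at least $m$. In both cases, $\phi(\cdot-Y)\ge m$. By Proposition~\ref{prop:compare}, for $N$ large enough, there is with probability at least $0.9$ a site $x'\in C_{\sigma+T+1}$ such that
\[
\phi(x'-Y)\ge m .
\]

By Doob's inequality, with probability at least $1-64\kappa^2/m$, we have $\kappa|\pi(W_{J_\sigma+n}-Y)|\le m/8$ for all $n\le m$. Take $T$ so large that this probability is at least $0.9$ and that $m\ge\max(8\kappa,4d(d+1))$.

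Suppose that both events occur. Let $y'$ be a child of $W_{J_\sigma+n}$ with $0\le n<m/2$, and let $v=x'-y'$. Then $\phi(v)\ge m-m/2-m/8-\kappa\ge m/4$. Since $\kappa\ge d$, each coordinate of $v$ is at least
\[
\frac{h(v)}d-|\pi(v)|\ge\frac m{4d}-d-1\ge0 .
\]
So $v\in Q$, and $y'$ is covered at time $\sigma+T+1$. This proves \eqref{eq:far}.

Let $\sigma_1$ be the first far time from $s_0$ on, and let $\sigma_{k+1}$ be the first far time from $\sigma_k+T+1$ on. The intervals $[\sigma_k,\sigma_k+T+1)$ contain all far times. Hence $A_t<\delta t/4$ implies $\sigma_{k_0}\le t$, where $k_0=\lceil3\delta t/(4(T+1))\rceil$. By \eqref{eq:far} and Chernoff's bound, it is exponentially unlikely that $\sigma_{k_0}\le t$ while fewer than half of the first $k_0$ intervals raise $J$ by $m/2$. If $\sigma_{k_0}\le t$ and at least half of them do, then \eqref{eq:J} gives
\[
h(C_{t+T+1})\ge\frac{k_0m}4\ge\frac{3\delta\kappa}{64d}\cdot\frac T{T+1}\,t\ge4dt .
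\]
This is exponentially unlikely by Fact~\ref{fact:outer}. We conclude that
\begin{equation}\label{eq:near}
\mathcal E\cap\{A_t<\delta t/4\}\quad\text{is exponentially unlikely.}
\end{equation}

\subsubsection*{Step 3: Interception at near times}

Let $s$ be a near time and write $Y=Y_s$. Let $y^+$ be an uncovered child of $Y$, and set $y^\dagger=y^++m\one$. As $y^\dagger+Q\subset y^++Q$, the site $y^\dagger$ is uncovered, and $u_s(y^\dagger)\ge c_0$.

Consider the upward paths from $Y$ to $y^\dagger$. They all have $dm+1$ steps. Call such a path \defini{clear} if all its sites other than $Y$ are empty. The path that goes to $y^+$ and then repeats $m$ times the steps $e_1,\dots,e_d$ is clear, since it stays in $y^++Q$ after its first step.

We claim that some clear path contains a site $z\ne Y$ with an occupied parent. If $Y$ is occupied, take $z=y^+$. Otherwise, since $s$ is near, some path from $Y$ to $y^\dagger$ is not clear. Any two of our paths are linked by a sequence of exchanges of two consecutive steps, and each exchange modifies at most one site. So some clear path and some path that is not clear differ at exactly one site. That site of the second path is occupied. The next site $z$ belongs to both paths, which proves the claim.

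Set $c_1=c_0d^{-dm-1}$. Following this clear path from $z$ shows that $r_s(z)\ge u_s(z)\ge c_1$. Requiring $W$ to follow it from $Y$ gives
\begin{equation}\label{eq:hit}
\E\Big[\prod_{n>J_s}\Big(1-\frac{\eta_s(W_n)}N\Big)\sum_{n>J_s}r_s(W_n)\ \Big|\ \G_s\Big]\ge c_1^2 .
\end{equation}

\subsubsection*{Step 4: Final bound}

Let $I_s=\prod_{n\ge0}(1-\eta_s(W_n)/N)$, whose conditional expectation given the cluster's history is $u_s(y)$. Adding a particle at a site of $W$ lowers $I_s$ by at least $I_s/N$. Given $W$, the process $I_s$ thus has drift at most $-N^{-1}I_s\sum_nr_s(W_n)$. The product of the factors with $n\le J_s$ is $\G_s$-measurable and at least $I_s$. So \eqref{eq:hit} shows that, at near times,
\[
\E\Big[I_s\sum_nr_s(W_n)\ \Big|\ \G_s\Big]\ge c_1^2\,\E[I_s\mid\G_s].
\]
Since $A_s$ is $\G_s$-measurable, Dynkin's formula shows that $\E[I_se^{c_1^2A_s/N};\mathcal E]$ is non-increasing in $s\ge s_0$. It is therefore at most 1, and
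\[
\E[u_t(y);\mathcal E]=\E[I_t;\mathcal E]\le\P[\mathcal E,\ A_t<\delta t/4]+e^{-c_1^2\delta t/(4N)} .
\]
The proposition follows from \eqref{eq:near}.
\end{proof}

\begin{coro}\label{coro:shade}
For $N$ large enough, there is $c>0$ such that $\E u_t(y)\le c^{-1}e^{-ct}$ whenever $h(y)\ge0$ and $\tau^*(y)\le(1-2\delta)t$.
\end{coro}

\begin{proof}
By Fact~\ref{fact:geom}, there is $s\ge0$ such that $y+s\one\in\K$ and $\tau(y+s\one)=\tau^*(y)$. As $\tau(\one)=1/e$, the point $p=y+(s+\delta t)\one$ belongs to $(1-\delta)tD$. By Proposition~\ref{prop:inner}, outside an exponentially unlikely event, some $x\in C_{(1-\delta)t}$ satisfies $|x-p|\le\delta t/(2\kappa)$. All the coordinates of $x-y$ are then at least $\delta t/2$, while $\kappa|\pi(x-y)|\le\delta t/2$. Thus $x-y\in Q$, and Proposition~\ref{prop:shade} applies.
\end{proof}

\section{Shape and density}
\label{sec:shape}

We now prove Theorem~\ref{thm:shape}.

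\begin{proof}[Proof of (ii)]
Consider the non-zero $z\in\R_+^d$ that are at distance at least $\eps|z|$ from $\K$. By Fact~\ref{fact:geom}(b) and compactness, there is $\delta\in(0,1/2)$ such that they all satisfy $\tau^*(z)\le(1-2\delta)^2\tau(z)$. Take $N$ large enough for Corollary~\ref{coro:shade} to hold with this $\delta$.

Let $z$ be such a site and let $t_0=(1-2\delta)\tau(z)$. We use \eqref{eq:first} up to time $t_0$. Afterwards we use the corollary and the bound $r_t(z)\le dNu_t(z)$. This gives
\[
\P[z\in C_\infty]\le(1-2\delta)^{h(z)}+dN\int_{t_0}^\infty c^{-1}e^{-ct}\,dt .
\]
The right-hand side decays exponentially in $h(z)$, and the Borel--Cantelli Lemma applies.
\end{proof}

\begin{proof}[Proof of (i)]
Since $C_t$ increases with $t$, it is enough to consider integer times. By Proposition~\ref{prop:inner} and the Borel--Cantelli Lemma, $D$ eventually lies within distance $\eps$ of $C_t/t$.

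Conversely, let $\zeta>0$ and take $N$ large enough for (ii) to hold with $\zeta$. By Fact~\ref{fact:outer}, apart from a bounded number of points that tend to $0\in D$, the set $C_t/t$ is eventually contained in
\[
\{x\in(1+\zeta)\B:\ \operatorname{dist}(x,\K)\le\zeta|x|\}.
\]
These compact sets decrease to $D$ as $\zeta\downarrow0$.
\end{proof}

\begin{proof}[Proof of (iii)]
A site holds at most $N$ particles, $C_t\subset2t\B$ eventually, and $\varrho$ is bounded on $D\setminus\{0\}$. We may therefore approximate $F$ in $L^1(2\B)$ and assume that it is smooth, with compact support in $\{h>0\}$. By linearity, we may also assume that $F\ge0$. As $\eta_t$ increases with $t$, it is then enough to consider integer times. Below, the implicit constants may depend on $N$ and $F$.

Let $M_t$ be the sum of $F(x/t)$ over the accepted births up to time $t$, where $x$ is the site of the mother. Almost surely, it differs from $\sum_xF(x/t)\eta_t(x)$ by $O(t^{d-1})$. Set $v_s=1-u_s$. The first step of the walk gives
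\[
u_s(x)=\Big(1-\frac{\eta_s(x)}N\Big)\frac1d\sum_iu_s(x+e_i).
\]
So the particles at $x$ produce accepted births at total rate
\[
\eta_s(x)\sum_iu_s(x+e_i)=N\sum_i\big(v_s(x)-v_s(x+e_i)\big).
\]
After summation by parts, the compensator of $M_t$ equals
\[
N\int_0^t\sum_xv_s(x)\sum_i\Big(F\big(\tfrac xt\big)-F\big(\tfrac{x-e_i}t\big)\Big)ds
=Nt^d\int_0^1\!\!\int v_{\sigma t}(\lfloor t\xi\rfloor)\,\partial F(\xi)\,d\xi\,d\sigma+O(t^{d-1}).
\]
The difference between $M_t$ and its compensator has variance $O(\E|C_t|)=O(t^d)$. By Chebyshev's inequality and the Borel--Cantelli Lemma, it is almost surely $o(t^d)$.

Fix $\delta\in(0,1/2)$ and take $N$ large enough for Corollary~\ref{coro:shade}. Fix $\sigma\in(0,1]$ and $\xi$ with $h(\xi)>0$.
\begin{itemize}
\item If $\tau^*(\xi)<(1-2\delta)\sigma$, the corollary gives $v_{\sigma t}(\lfloor t\xi\rfloor)\to1$ almost surely.
\item If $\tau^*(\xi)>\sigma$, then for small $\zeta>0$ the vertical half-line above $\xi$ is at positive distance from $(1+\zeta)\sigma\B$. This set eventually contains $C_{\sigma t}/t$. The law of large numbers for the upward walk gives $v_{\sigma t}(\lfloor t\xi\rfloor)\to0$ almost surely.
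\end{itemize}
For each $\xi$, the remaining values of $\sigma$ have measure at most $2\delta$. By Fubini's theorem and dominated convergence, almost surely,
\[
\limsup_{t\to\infty}\Big|\frac{M_t}{Nt^d}-\int(1-\tau^*)_+\,\partial F\Big|\le2\delta\int|\partial F| .
\]
By Fact~\ref{fact:geom}(b), the function $(1-\tau^*)_+$ is locally Lipschitz, and almost everywhere its vertical derivative is $-\varrho$ on $D$ and $0$ elsewhere. Hence $\int(1-\tau^*)_+\partial F=\int_DF\varrho$. It remains to take $\delta$ small.
\end{proof}

\begin{remark}
Taking $F=1$ translates the theorem to discrete time: after $n$ particles, the cluster is close to $(n/(N\int_D\varrho))^{1/d}D$. In the plane, $\int_D\varrho=2\sinh\lambda_*$.
\end{remark}

\section{The infinite cluster at capacity one}
\label{sec:one}

In this section, $d=2$ and $N=1$. Thus $u(y)$ is the probability that an upward walk from $y$ avoids the cluster.

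\begin{notation}
\defini{Row $b$} is the set $\Z\times\{b\}$. Its \defini{end} is $X_b=\max\{a:(a,b)\in C_t\}$, with $X_b=-\infty$ if the row is empty. A site $(a,b)$ is \defini{beyond the end} if $a>X_b$. A \defini{push} of row $b$ is an accepted birth at $(X_b+1,b)$ whose mother is at $(X_b,b)$. It occurs at rate $u(X_b+1,b)$. We set $S(a,b)=a-2b$ and $\omega=(1+\sqrt5)/2$.
\end{notation}

A lineage that stays close to the first axis needs many pushes. We show that each push fails with probability bounded below, because the later rows may overtake the row for good. The idea of stopping a row in this way comes from \cite[Proposition 5.2]{Mar}. We need an estimate that is uniform in the configuration, so we compare the row with an extreme particle of all the later rows, rather than with the next row only.

\begin{fact}\label{fact:beyond}
An upward walk that starts beyond the end of a row $b\ge0$ and avoids the cluster stays beyond the end of every row that it visits.
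\end{fact}

\begin{proof}
Every particle except the seed has an occupied parent. So if $(a,b+1)$ is occupied and $a>X_b$, then $(a-1,b+1)$ is occupied. It follows that all the sites $(a,b+1)$ with $X_b<a\le X_{b+1}$ are occupied.
\end{proof}

The bound $u(z+ke_1)\le2^ku(z)$ holds whenever $z$ is beyond the end of its row. We need a smaller exponential rate, which we obtain by a monotone ratio argument of the kind used in the theory of total positivity \cite{Kar}.

\begin{lemma}\label{lem:harnack}
Let $z$ be a site such that no occupied site $x$ in the row of $z$ or in a later row satisfies $S(x)\ge S(z)$. Then $u(z+ke_1)\le2\omega^ku(z)$ for all $k\ge0$.
\end{lemma}

\begin{proof}
Translate so that $z=(0,0)$. Let $f_1=f_2=1,f_3=2,\dots$ be the Fibonacci numbers. Set $g(s)=f_{s+3}-1$ for $s\ge0$ and $g(s)=0$ for $s<0$. Then $g$ is non-decreasing, $g(0)=1$, and for $s\ge0$,
\[
g(s)\le2\omega^s,\qquad g(s)=\tfrac12g(s+1)+\tfrac12g(s-2).
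\]
Let $G(a,b)=g(a-2b)$. For $b\ge0$ and $a\ge2b$, both $H=u$ and $H=G$ satisfy
\begin{equation}\label{eq:rows}
H(a,b)=2^{a-1}\sum_{i\ge a}2^{-i}H(i,b+1).
\end{equation}
For $u$, this holds because the sites $(i,b)$ with $i\ge a$ are empty. For $G$, it follows by iterating the recursion, since $\omega<2$.

We claim that, for each $b\ge0$, the ratio $u(a,b)/G(a,b)$ is non-increasing in $a\ge2b$. This is clear for rows past the last occupied one, where $u=1$. Suppose that it holds for row $b+1$. By \eqref{eq:rows}, the ratio in row $b$ is a quotient of two tail sums. Replacing $a+1$ by $a$ adds one term to each. Either the new term in the denominator is zero, or the ratio of the new terms is at least that of all later terms. In both cases the quotient does not decrease. This proves the claim by downward induction, and the case $b=0$ gives $u(k,0)\le g(k)u(0,0)$.
\end{proof}

\begin{lemma}\label{lem:push}
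There is $\delta_0>0$ with the following property. Start from any configuration that the process can reach, and let row $j$ be non-empty. The probability that $X_j$ changes, and that its first change is a push, is at most $1-\delta_0$.
\end{lemma}

\begin{proof}
Let $y=(X_j+1,j)$, and consider the process until $X_j$ changes. Let $L$ be the largest of $-4$ and of the numbers $S(x-y)$, where $x$ ranges over the occupied sites of the rows after row $j$. It is non-decreasing in time.

If $L\ge-3$, let $z=x+e_1$, where $x$ achieves the maximum. If $L=-4$, let $z=(X_j,j+1)$. In both cases, $z$ is empty, has an occupied parent and satisfies $S(z-y)=L+1$, and Lemma~\ref{lem:harnack} applies to it. Moreover, a walk from $y$ that avoids the cluster enters the row of $z$ at a site $z+ke_1$ with $k\ge0$. This follows from Fact~\ref{fact:beyond} in the first case, and is clear in the second.

Since $\omega+\omega^{-2}=2$, the process $\omega^{S(W_n)}$ is a positive martingale for the upward walk from $y$. Let $\nu$ be the time at which this walk enters the row of $z$. Lemma~\ref{lem:harnack} and optional stopping give
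\begin{equation}\label{eq:race}
u(y)\le2u(z)\,\E\big[\omega^{S(W_\nu)-S(z)}\big]\le2\omega^{-L-1}u(z).
\end{equation}

Set $p(L)=\prod_{k\ge L}(1+2\omega^{-k-1})^{-1}$, which lies in $(0,1)$ and increases with $L$. Let $M_t=p(L)$ until $X_j$ changes. Afterwards, let $M_t=0$ if the change was a push, and $M_t=1$ otherwise. A push lowers $M$ by $p(L)$ and occurs at rate $u(y)$. Adding $z$ raises $M$ by $p(L+1)-p(L)=2\omega^{-L-1}p(L)$ and occurs at rate at least $u(z)$. No other transition lowers $M$. By \eqref{eq:race}, $M$ is a submartingale. The probability that it never drops to $0$ is thus at least $\delta_0=p(-4)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
For $(a,b)\in\N^2$, let $T(a,b)$ be the first time at which $X_b\ge a$. Suppose that it is finite and that $(a,b)\ne(0,0)$. The particle added at that time has its mother either in row $b-1$ or in row $b$. In the first case, $T(a,b-1)<T(a,b)$. In the second case, it is a push from $a-1$ to $a$, and $T(a-1,b)<T(a,b)$.

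Iterating, we see that if $(a,b)\in C_\infty$, there is an upward path from $(0,0)$ to $(a,b)$ with the following two properties. The function $T$ is finite and strictly increasing along it. For each of its steps of the form $(i-1,j)\to(i,j)$, the first change of $X_j$ after time $T(i-1,j)$ is a push, and it occurs at time $T(i,j)$.

Fix an upward path from $(0,0)$ to $(a,b)$. Apply Lemma~\ref{lem:push} successively at the stopping times $T(i-1,j)$ attached to its $a$ steps of this form. The path has the two properties with probability at most $(1-\delta_0)^a$. There are $\binom{a+b}a$ paths, and the roles of $a$ and $b$ are symmetric. This proves the inequality.

If $(a,b)\in\N^2\setminus\mathcal C_\beta$, then $\min(a,b)<\frac{\beta-1}{2\beta}(a+b)$. For $\beta>1$ close enough to 1, the binomial coefficient is then at most $(1-\delta_0)^{-(a+b)/4}$. The probabilities are therefore summable over $\N^2\setminus\mathcal C_\beta$, and the Borel--Cantelli Lemma completes the proof.
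\end{proof}

\medskip
Besides Martineau's question on the number of ends, which we have not addressed, two problems seem natural.

\begin{question}
Does $C_t/t$ converge almost surely when $N$ is fixed, for instance when $N$ is large?
\end{question}

\begin{question}
Is the error in Theorem~\ref{thm:shape}(i) of order $(\log N)^{-2}$, as the theory of fronts with a cutoff \cite{BD} suggests?
\end{question}

\begin{thebibliography}{99}
\bibitem{BNW} R.~\textsc{Ball}, M.~\textsc{Nauenberg} and T.~A.~\textsc{Witten}, \emph{Diffusion-controlled aggregation in the continuum approximation}, Physical Review A, vol.~29, p.~2017, 1984.
\bibitem{Big76} J.~D.~\textsc{Biggins}, \emph{The first- and last-birth problems for a multitype age-dependent branching process}, Advances in Applied Probability, vol.~8, p.~446--459, 1976.
\bibitem{Big78} J.~D.~\textsc{Biggins}, \emph{The asymptotic shape of the branching random walk}, Advances in Applied Probability, vol.~10, p.~62--84, 1978.
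\bibitem{BS} R.~M.~\textsc{Bradley} and P.~N.~\textsc{Strenski}, \emph{Directed aggregation on the Bethe lattice: scaling, mappings, and universality}, Physical Review B, vol.~31, p.~4319, 1985.
\bibitem{BD} \'E.~\textsc{Brunet} and B.~\textsc{Derrida}, \emph{Shift in the velocity of a front due to a cutoff}, Physical Review E, vol.~56, p.~2597--2604, 1997.
\bibitem{DJ} A.~\textsc{Dembo} and M.~\textsc{Junge}, \emph{Diffusion-limited aggregation: boundary, vacancies and shape exclusion}, arXiv:2610.37625, 2026.
\bibitem{Ham} J.~M.~\textsc{Hammersley}, \emph{Postulates for subadditive processes}, Annals of Probability, vol.~2, p.~652--680, 1974.
\bibitem{Kar} S.~\textsc{Karlin}, \emph{Total Positivity}, Stanford University Press, 1968.
\bibitem{Kes} H.~\textsc{Kesten}, \emph{How long are the arms in DLA?}, Journal of Physics A, vol.~20, p.~L29--L33, 1987.
\bibitem{Kin} J.~F.~C.~\textsc{Kingman}, \emph{The first birth problem for an age-dependent branching process}, Annals of Probability, vol.~3, p.~790--801, 1975.
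\bibitem{LA} A.~V.~\textsc{Limaye} and R.~E.~\textsc{Amritkar}, \emph{Theory of growth of ballistic aggregates}, Physical Review A, vol.~34, p.~5085, 1986.
\bibitem{MP} P.~\textsc{Maillard} and S.~\textsc{Penington}, \emph{Branching random walk with non-local competition}, Journal of the London Mathematical Society, 2024; arXiv:2209.14653.
\bibitem{Mar} S.~\textsc{Martineau}, \emph{Directed Diffusion-Limited Aggregation}, ALEA, vol.~14, p.~249--270, 2017. Section and statement numbers refer to arXiv:1411.3667.
\bibitem{Sep} T.~\textsc{Sepp\"al\"ainen}, \emph{Strong law of large numbers for the interface in ballistic deposition}, Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques, vol.~36, p.~691--736, 2000.
\bibitem{WS} T.~A.~\textsc{Witten} and L.~M.~\textsc{Sander}, \emph{Diffusion-limited aggregation, a kinetic critical phenomenon}, Physical Review Letters, vol.~47, p.~1400--1403, 1981.
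\end{thebibliography}

\end{document}
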